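\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hn}{\mathbb{H}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Sl}{\mathsf{SL}}
\newcommand{\Gg}{\mathsf{G}}
\newcommand{\Zg}{\mathsf{Z}}
\newcommand{\fr}{\mathfrak}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
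\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Complete and compact quaternionic skew-Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simply connected manifolds with a geodesically complete torsion-free $\SO^*(2n)\Sp(1)$-structure, for every $n>1$. For even $n$ they are all symmetric. For odd $n$ there is, up to scale, exactly one non-symmetric example, and it has full holonomy. We also prove that every compact manifold with such a torsion-free structure is locally symmetric, without assumptions on completeness or on the fundamental group.
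\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the global geometry of \textsf{quaternionic skew-Hermitian manifolds} (\textsf{qs-H manifolds} for short). These are the connected $4n$-manifolds $M$, $n>1$, with a torsion-free $\SO^*(2n)\Sp(1)$-structure. Such a structure consists of a quaternionic structure $Q$ and a $Q$-Hermitian symplectic form $\om$ which are both parallel for a torsion-free connection $\nabla$. This connection is unique \cite{CGW}, and the words \textsf{complete} (meaning geodesically complete), \textsf{locally symmetric} and \textsf{holonomy} will always refer to it. The group $\SO^*(2n)\Sp(1)$ is one of the exotic holonomy groups of \cite{MS}, so non-symmetric qs-H manifolds exist locally for every $n$.

Chrysikos and Gregorovi\v{c} classified the qs-H symmetric spaces \cite[Theorem 1.2]{CG}, and showed that homogeneity leads to no further local geometries \cite[Theorem 1.1]{CG}. Here we determine what happens when no symmetry is assumed. Our first result extends their classification to all complete qs-H manifolds.

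\begin{theorem}\label{THM1}
Let $M^{4n}$ be a complete and simply connected qs-H manifold. Then exactly one of the following holds:
\begin{itemize}
\item[(1)] $M$ is a qs-H symmetric space.
\item[(2)] $n$ is odd and, after multiplying $\om$ by a positive constant, $M$ is isomorphic to the qs-H manifold $\cE_n$ of Example \ref{exa}.
\end{itemize}
For every odd $n\geq3$ the manifold $\cE_n$ is complete, has cohomogeneity one, and its holonomy group is $\SO^*(2n)\Sp(1)$. It is diffeomorphic to a vector bundle of rank $2n+2$ over $\Hn\mathsf{P}^{(n-1)/2}$.
\end{theorem}

A connection on a compact manifold need not be complete. Hence the next result requires its own proof.

\begin{theorem}\label{THM2}
Every compact qs-H manifold is locally symmetric.
\end{theorem}

The curvature of a locally symmetric connection is fixed by the holonomy group. By formula \eqref{curv} below, no non-zero curvature tensor of a qs-H manifold is fixed by $\SO^*(2n)\Sp(1)$. Thus we obtain:

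\begin{corol}
The group $\SO^*(2n)\Sp(1)$ is the holonomy group of a complete torsion-free connection on a $4n$-manifold if and only if $n$ is odd. It is never the holonomy group of a torsion-free connection on a compact $4n$-manifold.
\end{corol}

Both proofs use a section $m$ of $Q$ which is a linear component of the curvature tensor. It also gives a short proof of a stronger form of \cite[Theorem 1.1]{CG}, where homogeneity is replaced by one scalar condition.

\begin{theorem}\label{THM3}
A qs-H manifold is locally symmetric if and only if the function $|m|$ is constant. In particular, this holds whenever any two tangent spaces are related by a linear isomorphism preserving $Q$, $\om$ and the curvature tensor.
\end{theorem}

Let us compare these statements with earlier work. Theorem \ref{THM2} was known for simply connected manifolds, by Cahen and Schwachh\"ofer \cite[Theorem D]{CS}. Complete simply connected qs-H manifolds with non-degenerate $Q$-Hermitian Ricci tensor were shown to be symmetric by Chrysikos, Cort\'es and Gregorovi\v{c} \cite{CCG}. For the related holonomy groups $\Sl(2,\C)\SO(n,\C)$ and $\Sl(2,\R)\SO(p,q)$ with $pq\neq0$, Chi, Merkulov and Schwachh\"ofer proved that completeness forces local symmetry \cite[Theorem 3.13]{CMS}. Theorem \ref{THM1} shows that for the quaternionic real form this is true precisely when $n$ is even. We know of no earlier complete connection with holonomy $\SO^*(2n)\Sp(1)$.

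Our starting point is the local description of \cite{CS}, which is also the basis of \cite{CG}. The strategy is modelled on Bryant's classification of complete Bochner--K\"ahler metrics \cite{Br}. From there we take the two obstructions to completeness, namely curvature blow-up and orbifold singularities, and the idea of comparing the periods of a Killing field at two of its zeros. Since $\nabla$ need not preserve a Riemannian metric, we detect the blow-up by a stability argument at infinity. In the compact case two families of local models pass the comparison of periods, and we exclude them by integral estimates. We do not address which qs-H symmetric spaces have compact quotients.

The paper is arranged as follows. Section \ref{sec_local} describes the local models and their curvature, and contains the proof of Theorem \ref{THM3}. Section \ref{sec_cone} collects the properties of an invariant cone in $\fr{so}^*(2n+4)$. Theorems \ref{THM1} and \ref{THM2} are proved in Sections \ref{sec_complete} and \ref{sec_compact}, respectively.

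\section{The local structure of quaternionic skew-Hermitian manifolds}\label{sec_local}

\subsection{The local models}
Put $N=n+2\geq4$. Let $W$ be a right $\Hn$-vector space of dimension $N$ with a non-degenerate skew-Hermitian form $h$. Thus $h(xp,yp')=\bar p\,h(x,y)p'$ and $\overline{h(x,y)}=-h(y,x)$. Its isometry group is $\Gg=\SO^*(2N)$, with Lie algebra $\fr g$. For $\eta\in\fr g$ the form $q_\eta(x,y):=h(x,\eta y)$ is Hermitian, and we write $q_\eta(x):=q_\eta(x,x)\in\R$. The \textsf{null cone}
\[
\cN:=\{x\in W\setminus\{0\}:h(x,x)=0\}
\]
is a manifold of dimension $4N-3$, with $T_x\cN=\{y:h(x,y)\in\R\}$. We denote the Euclidean product of $\Hn$ by $\langle\,,\rangle$. All traces are real traces.

Fix $\tau\in\fr g$, let $\Zg$ be its centralizer in $\Gg$, and set
\[
q:=q_\tau,\qquad m(x,y):=h(x,\tau^2y),\qquad m(x):=m(x,x)\in\Im\Hn,\qquad
\Sigma:=\{v\in\cN:q(v)=1\}.
\]
For $v\in\Sigma$ we abbreviate $m=m(v)$. We have $h(v,v)=0$, $h(v,\tau v)=1$ and $h(\tau v,\tau v)=-m$. Hence $D_v:=\{v,\tau v\}^\perp$ is a non-degenerate subspace of quaternionic dimension $n$, and the orthogonal projection onto it is
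\begin{equation}\label{proj}
\Pi(x)=x-v\big(q(v,x)-m\,h(v,x)\big)-\tau v\,h(v,x).
\end{equation}
Consequently, any $\Hn$-linear endomorphism $B$ of $W$ satisfies
\begin{equation}\label{trace}
\tr(\Pi B|_{D_v})=\tr B-4\Re\big(q(v,Bv)-m\,h(v,Bv)+h(v,B\tau v)\big).
\end{equation}

The group $\R\times\Sp(1)$ acts on $\Sigma$ by $v\mapsto\exp(t\tau)vp$. This action is locally free and preserves the splitting $T_v\Sigma=D_v\oplus\R\tau v\oplus v\Im\Hn$. By a \textsf{leaf space} of $\tau$ we mean a local quotient of $\Sigma$ by this action. Vector fields on a leaf space correspond to equivariant maps $Y$ with $Y(v)\in D_v$. We let $Q$ consist of the right multiplications $\mathsf r(p)$ by $p\in\Im\Hn$, and we put
\[
\om:=\Re h|_D,\qquad \nabla_XY:=\Pi(\dd Y(X)).
\]
This connection preserves $Q$ and $\om$. It is torsion-free because $\dd Y(X)-\dd X(Y)=[X,Y]$. So every leaf space is a real analytic qs-H manifold. We will use the following converse.

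\begin{theorem}[{\cite[Theorem B]{CS}; see also \cite{CapS} and \cite[Section 5]{CG}}]\label{CSthm}
Every point of a qs-H manifold has a neighbourhood which is isomorphic, as a qs-H manifold, to a leaf space of some $\tau\in\fr g$.
\end{theorem}

To match the notation of \cite{CS}, note that the maximal root elements of $\fr g$ are the maps $\pm x\,h(x,\cdot)$ with $x\in\cN$, and that $\tr(\tau\circ x\,h(x,\cdot))=4q(x)$. Thus $\Sigma/\Sp(1)$ is the part of the homogeneous contact manifold on which $\tau$ is positively transversal, and $D$ projects to the contact distribution. Constant factors in $\om$ play no role. Indeed, replacing $(h,\tau)$ by $(rh,\tau/r)$, where $r\neq0$, preserves $\Sigma$, $Q$ and $\nabla$ and multiplies $\om$ by $r$. For $r>0$ we call this \textsf{rescaling}.

\subsection{The curvature and its invariants}
Define $A:=\Pi\tau|_{D_v}$, $C:=\Pi(\tau^2v)$ and $\delta:=q(v,\tau^2v)+|m|^2\in\R$. By \eqref{proj},
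\begin{equation}\label{tau}
\tau^2v=v\delta+\tau v\,m+C,\qquad \tau X=AX+v\,h(C,X),\qquad X\in D_v.
\end{equation}
For $X,Y\in D_v$ put $X\cdot Y:=X\,h(Y,\cdot)+Y\,h(X,\cdot)\in\fr{so}^*(2n)$.

\begin{lem}\label{structure}
On a leaf space we have
\begin{equation}\label{deriv}
\nabla_Xm=2\Im h(C,X),\qquad \nabla_XA=-C\cdot X,\qquad \nabla_XC=A^2X-AXm-X\delta,
\end{equation}
and the curvature tensor is
\begin{equation}\label{curv}
R(X,Y)=AX\cdot Y-AY\cdot X-Xm\cdot Y-2\om(X,Y)A+\mathsf r(\Omega(X,Y)),
\end{equation}
where $\Omega(X,Y):=2\om(X,Y)m-2\Im h(X,AY)$. Moreover, $m$ and $A$ are linear functions of $R$.
\end{lem}

\begin{proof}
Differentiating the relations $h(v,Y)=q(v,Y)=0$ and using \eqref{proj}, we obtain
\begin{equation}\label{gauss}
\dd Y(X)=\nabla_XY+v\big(m\,h(X,Y)-q(X,Y)\big)-\tau v\,h(X,Y).
\end{equation}
The first formula in \eqref{deriv} follows from $m(v,X)=h(C,X)$. For the other two, differentiate $AY=\tau Y-v\,h(C,Y)$ and $C=\tau^2v-v\delta-\tau v\,m$, and apply $\Pi$.

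By \eqref{gauss}, the component of $[X,Y]$ along the orbits is $v\,\Omega(X,Y)-2\om(X,Y)\tau v$. The derivative of an equivariant map $U$ in this direction is $U\Omega(X,Y)-2\om(X,Y)\tau U$. Now apply $\Pi$ to the identity $X(Y(U))-Y(X(U))=[X,Y](U)$. With \eqref{gauss} this gives
\begin{align*}
R(X,Y)U={}&U\Omega(X,Y)-2\om(X,Y)AU+AX\,h(Y,U)-AY\,h(X,U)\\
&-X\big(m\,h(Y,U)-h(Y,AU)\big)+Y\big(m\,h(X,U)-h(X,AU)\big),
\end{align*}
which is \eqref{curv}. Finally, $\Omega$ is the $\fr{sp}(1)$-component of $R$. The average of $\Omega(Xp,Yp)$ over $p\in\Sp(1)$ equals $2\om(X,Y)m$. So $R$ determines $m$, hence $\Im h(X,AY)$, and hence $A$.
\end{proof}

In particular, $m$, $A$, $C$ and $\delta$ are globally defined on every qs-H manifold. They also determine the local model.

\begin{lem}\label{unique}
Suppose that an isomorphism between leaf spaces of $\tau$ and $\tau'$ maps the class of $v$ to the class of $v'$. Then its differential at this point is induced by some $g\in\Gg$ with $g\tau=\tau'g$ and $gv\in v'\Sp(1)$.
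\end{lem}

\begin{proof}
After replacing $v'$ by a suitable $v'p$, the differential is an $\Hn$-linear isometry $D_v\to D_{v'}$. By Lemma \ref{structure} it identifies $(m,A,C,\delta)$ with the corresponding objects at $v'$. Extend it by $v\mapsto v'$ and $\tau v\mapsto\tau'v'$. The result is an isometry, and it intertwines $\tau$ and $\tau'$ by \eqref{tau}.
\end{proof}

Since $M$ is connected, a single $\tau$ therefore serves at all of its points. We call $\tau$ the \textsf{type} of $M$. The vectors $v\in\Sigma$ which \textsf{represent} a given point of $M$ form one orbit of $\Zg\times\Sp(1)$. It follows that $\Zg\times\Sp(1)$-invariant functions on $\Sigma$ define functions on $M$, and equivariant sections of $D$ define vector fields on $M$. Note also that the vectors representing points of $M$ form an open subset of $\Sigma$.

\begin{proof}[Proof of Theorem \ref{THM3}]
If $\nabla R=0$, then $\nabla m=0$, so $|m|$ is constant. For the converse, \eqref{deriv} gives
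\begin{equation}\label{dm}
\dd|m|^2(X)=4\langle m,h(C,X)\rangle .
\end{equation}
If $C\neq0$, then $h(C,\cdot)$ maps onto $\Hn$. Hence $C$ vanishes at every critical point of $|m|^2$ where $m\neq0$. If $m$ vanishes identically, then so does $C$, by \eqref{deriv}. So if $|m|$ is constant, then $C=0$. In this case $m$ and $A$ are parallel, and so is $R$.
\end{proof}

\begin{corol}\label{symm}
If $\tau^2$ is a real multiple of the identity, or if $\tau$ has rank one over $\Hn$, then every qs-H manifold of type $\tau$ is locally symmetric.
\end{corol}

\begin{proof}
In both cases $\tau^2v\in v\Hn+\tau v\Hn$, so $C=0$.
\end{proof}

\begin{rem}
Without completeness, the conclusion of Theorem \ref{THM3} is only local, even for homogeneous manifolds. For instance, the pairs consisting of a line and a complementary hyperplane in $\Hn^{s+1}$ form a qs-H symmetric space (the space $M_3$ of \cite{CG}). The stabilizer of a line in $\Sl(s+1,\Hn)$ has an open orbit which is a proper subset of it. This orbit is homogeneous, but it is incomplete and hence not a symmetric space.
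\end{rem}

\section{The invariant cone}\label{sec_cone}

The types of complete or compact non-symmetric qs-H manifolds will turn out to lie in the set
\[
\cK:=\{\eta\in\fr g:q_\eta\geq0\text{ on }\cN\}.
\]
This is a closed $\Ad(\Gg)$-invariant convex cone. Such cones are well understood, see \cite{V,HNO}. For convenience we prove the facts that we need.

\begin{lem}\label{localmin}
Let $\eta\in\fr g$ and $x\in\cN$.
\begin{itemize}
\item[(1)] If $x$ is a critical point of $q_\eta|_\cN$, then $\eta x=xp$ for some $p\in\Im\Hn$.
\item[(2)] If $x$ is a local minimum of $q_\eta|_\cN$, then $\eta\in\cK$. If moreover $\eta x=0$, then $q_\eta\geq0$ on $W$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\dd q_\eta(y)=2\Re h(y,\eta x)$, and $T_x\cN$ is the orthogonal complement of $x\Im\Hn$ with respect to $\Re h$. This proves (1). The real quadratic form $F(y):=\Re h(y,\eta y-yp)$ agrees with $q_\eta$ on $\cN$ and has $x$ in its kernel. So at a local minimum, $F\geq0$ on $T_x\cN$. For every $y\in W$ there is $u\in\Sp(1)$ with $h(x,yu)\in\R$, that is, $yu\in T_x\cN$. If $y\in\cN$, or if $p=0$, then $q_\eta(y)=q_\eta(yu)=F(yu)\geq0$.
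\end{proof}

We write $\eta=[\la_1,\dots,\la_N]$, with $\la_a\in\R$, if $W$ has a basis with $h(e_a,e_b)=\delta_{ab}\qi$ and $\eta e_a=-e_a\qi\la_a$. For $x=\sum e_ax_a$ we then have
\[
h(x,x)=\sum_a\bar x_a\qi x_a,\qquad q_\eta(x)=\sum_a\la_a|x_a|^2 .
\]
Moreover,
\begin{equation}\label{period}
\exp(t\eta)=\pm1\quad\Longleftrightarrow\quad t(\la_a\pm\la_b)\in2\pi\Z\ \text{ for all }a\neq b.
\end{equation}

Every semisimple $\eta$ with imaginary eigenvalues has this form, and so does its restriction to any non-degenerate invariant subspace. Indeed, the eigenspaces of $\eta^2$ are mutually orthogonal, and on $\ker\eta$ we may diagonalize $h$. For $\la>0$ we have $\ker(\eta^2+\la^2)=E\oplus E\qj$, where $E=\{x:\eta x=-x\qi\la\}$. The form $h$ is complex valued on $E$, so $E$ has an orthogonal basis with $h(e,e)=\pm\qi$. When the sign is negative we replace $e$ by $e\qj$.

\begin{prop}\label{cone}
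\begin{itemize}
\item[(1)] $\cK\cap(-\cK)=\{0\}$.
\item[(2)] $[\la_1,\dots,\la_N]\in\cK$ if and only if $\la_a+\la_b\geq0$ for all $a\neq b$.
\item[(3)] Let $\eta=\eta_s+\eta_n$ be the Jordan decomposition of $\eta\in\cK$. Then $\eta_s,\eta_n\in\cK$, the element $\eta_s$ has the form $[\la_1,\dots,\la_N]$, the form $q_{\eta_n}$ is positive semidefinite on $W$, and $\eta_n^2=0$.
\end{itemize}
\end{prop}

\begin{proof}
(1) The intersection is a proper ideal of the simple Lie algebra $\fr g$.

(2) The vector $e_a+e_b\qj$ is null, and $q_\eta$ takes the value $\la_a+\la_b$ on it. Conversely, let $\la_1\leq\dots\leq\la_N$ with $\la_1+\la_2\geq0$. A null vector satisfies $|x_1|^2\leq\sum_{a\geq2}|x_a|^2$. Hence $q_\eta(x)\geq(\la_1+\la_2)|x_1|^2\geq0$.

(3) The Jacobson--Morozov theorem, applied in the centralizer of $\eta_s$, gives $H$ with $\Ad(\exp tH)\eta=\eta_s+e^{2t}\eta_n$. Letting $t\to\pm\infty$ we find $\eta_s,\eta_n\in\cK$.

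Suppose that $\eta_sx=x\beta$ with $x\neq0$ and $\Re\beta\neq0$. From $\bar\beta h(x,x)+h(x,x)\beta=0$ we get $x\in\cN$, and then $q_{\eta_s}(x)=0$. So $x$ is a minimum of $q_{\eta_s}|_\cN$, contrary to Lemma \ref{localmin}(1). Thus the eigenvalues of $\eta_s$ are imaginary.

If $\eta_n\neq0$, any non-zero vector of $\ker\eta_n\cap\im\eta_n$ is null, and Lemma \ref{localmin}(2) shows that $q_{\eta_n}\geq0$ on $W$. Finally, suppose that $\eta_n^s=0$ with $s\geq3$. Then $q_{\eta_n}(\eta_n^{s-2}y)=\pm h(y,\eta_n^{2s-3}y)=0$ for all $y$, and semidefiniteness gives $\eta_n^{s-1}=0$. Hence $\eta_n^2=0$.
\end{proof}

\section{Classification in the complete case}\label{sec_complete}

\subsection{Geodesics and the exceptional example}
By \eqref{gauss}, a curve $v(t)$ in $\Sigma$ with $v'\in D_v$ projects to a geodesic if and only if
\begin{equation}\label{geod}
v''=v\big(m\,c-q(v')\big)-\tau v\,c,\qquad c:=h(v',v')\in\Im\Hn.
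\end{equation}
We call such curves \textsf{horizontal geodesics}. Since $v''\perp D_v$, the quaternion $c$ is constant. Also $q(v')'=2\Re q(v',v'')=-2\Re(m(v',v)c)$, while $m'=2\Im m(v',v)$. Therefore
\begin{equation}\label{energy}
q(v')+\Re(mc)\ \text{ is constant.}
\end{equation}
The pairs $(v,X)$ with $v\in\Sigma$ and $X\in D_v$ form a closed subset of $W\times W$. So a horizontal geodesic can be continued as long as $(v,v')$ remains bounded.

\begin{example}\label{exa}
Let $n=2k-1$ with $k\geq2$. On $W=\Hn\oplus\Hn^k\oplus\Hn^k$ put
\[
h\big((z,x,y),(z',x',y')\big)=\bar z\qi z'+x^*y'-y^*x',\qquad \tau(z,x,y)=(-\qi z,0,x).
\]
Then $m=-\bar z\qi z$ and
\[
\Sigma=\big\{(z,x,y):|z|^2+|x|^2=1,\ \ 2\Im(x^*y)=-\bar z\qi z\big\}.
\]
On $\Sigma$ we have $x\neq0$, because $x=0$ would force $z=0$. The function $\Re(x^*y)/|x|^2$ is $\Sp(1)$-invariant and increases by $t$ under $\exp(t\tau)$. So $\R\times\Sp(1)$ acts freely and properly, and
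\[
\cE_n:=\Sigma/(\R\times\Sp(1))
\]
is a qs-H manifold of dimension $4n$.
\end{example}

\begin{prop}\label{Eprop}
The manifold $\cE_n$ is simply connected and not locally symmetric, and it has all the properties stated in Theorem \ref{THM1}.
\end{prop}

\begin{proof}
Let $y^\perp$ be the component of $y$ orthogonal to $x$ in $\Hn^k$. The map $(z,x,y)\mapsto(x/|x|,z/|x|,y^\perp)$ identifies the slice $\Re(x^*y)=0$ of $\Sigma$ with a vector bundle of rank $4k$ over $S^{4k-1}$. Hence $\Sigma$ is connected, and $\cE_n$ is a vector bundle of rank $4k=2n+2$ over $\Hn\mathsf P^{k-1}$. In particular, it is simply connected.

The function $|m|=|z|^2$ takes all values in $[0,1)$. By Theorem \ref{THM3}, $\cE_n$ is not locally symmetric. Since $m$ is bounded, \eqref{energy} shows that along a horizontal geodesic \eqref{geod} is a linear equation for $v$ with bounded coefficients. So $(v,v')$ is bounded on bounded intervals, and $\cE_n$ is complete.

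The centralizer $\Zg$ consists of the maps
\begin{equation}\label{centralizer}
(z,x,y)\mapsto(e^{\qi\theta}z,\ gx,\ gy+Bgx),\qquad \theta\in\R,\quad g\in\Sp(k),\quad B=B^*.
\end{equation}
The group $\Zg\times\Sp(1)$ is transitive on each level set of $|z|$ in $\Sigma$. Thus the cohomogeneity is one.

It remains to compute the holonomy. Here $\delta=|m|^2-|m|$, and \eqref{tau} gives
\[
h(C,C)=h(\tau^2v,C)=-(1-|m|)^2m .
\]
Take a point where $z\neq0$, so that $h(C,C)\neq0$. For $U=Cp$ with $p\in\Im\Hn$ we obtain $\nabla_UA=-C\cdot Cp=0$ and $\nabla_Um=2\Im(h(C,C)p)=:\mu$. As $p$ varies, $\mu$ runs through a plane in $\Im\Hn$. By \eqref{curv}, the holonomy algebra contains all elements
\[
(\nabla_UR)(X,Y)=-X\mu\cdot Y+2\om(X,Y)\,\mathsf r(\mu).
\]
For $\mu\neq0$, those with $\om(X,Y)=0$ span a non-zero ideal of $\fr{so}^*(2n)$, and this algebra is simple because $n\geq3$. So the holonomy algebra contains $\fr{so}^*(2n)$. It then contains every such $\mathsf r(\mu)$, and these generate $\fr{sp}(1)$.
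\end{proof}

\subsection{Blow-up of the curvature}
We now show that most local models contain a geodesic along which the curvature becomes unbounded in finite time.

\begin{lem}\label{blowup}
Let $\cO$ be a connected component of $\{x\in\cN:q(x)>0\}$, and let $w_0\in\cN$ be a boundary point of $\cO$ with $m(w_0)\neq0$. Then $\cO\cap\Sigma$ contains a horizontal geodesic, defined on a bounded interval, along which $|m|$ is unbounded.
\end{lem}

\begin{proof}
Note that $q(w_0)=0$. Since $\cO$ is invariant under $\Hn\setminus\{0\}$, we may assume that $m(w_0)=-\qi$. Consider a horizontal geodesic with $c=\qi$ and $\sigma^2:=-q(v')>0$, where $\sigma>0$. Introduce the variables
\[
w=\frac v\sigma,\qquad Y=\frac{v'}{\sigma^2}-w,\qquad \eps=\frac1\sigma,\qquad b=m(w)\qi-1,
\]
and put $\zeta=\big(\Im m(w,Y)\big)\qi$ and $\ell=\Re(b+\zeta)$. Both $b$ and $\zeta$ lie in $\R\oplus\R\qj\oplus\R\qk$. Let a dot denote the derivative with respect to the parameter $s$ defined by $\dd s=\sigma\,\dd t$. Equation \eqref{energy} gives $\dot\sigma=\sigma(1+\ell)$. Together with \eqref{geod} this yields
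\begin{equation}\label{system}
\begin{aligned}
\dot w&=Y-w\ell, &\qquad \dot\eps&=-\eps(1+\ell),\\
\dot b&=2\zeta-2(1+b)\ell, &\qquad \dot Y&=-3Y+w(b-\ell)-2Y\ell-\eps^2\tau w\,\qi .
\end{aligned}
\end{equation}
We regard \eqref{system} as a polynomial system in the independent variables $w$ and $u=(\eps,b,Y)$.

\smallskip
\noindent{\bf Claim 1:} {\it A solution starting sufficiently close to $(w,u)=(w_0,0)$ exists for all $s\geq0$. Along it $w$ is bounded and $u$ decays exponentially.}

\noindent{\it Proof.} Split $b=b_0+b_1$ and $\zeta=\zeta_0+\zeta_1$ into real and imaginary parts. The linearization of the equations for $u$ at $(w_0,0)$ is
\[
\dot\eps=-\eps,\qquad \dot b_0=-2b_0,\qquad \dot b_1=2\zeta_1,\qquad \dot Y=-3Y+w_0(b_1-\zeta_0),
\]
where now $\zeta=(\Im m(w_0,Y))\qi$. Since $m(w_0)=-\qi$, the last equation implies
\[
\dot\zeta_0=-4\zeta_0,\qquad \dot\zeta_1=-3\zeta_1-b_1.
\]
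The system for $(b_1,\zeta_1)$ has eigenvalues $-1$ and $-2$. So $\eps$, $b$ and $\zeta$ decay exponentially, and therefore so does $Y$. Thus the linear system has a positive definite quadratic Lyapunov function $V(u)$.

The remaining terms of $\dot u$ are $O\big(|u|(|u|+|w-w_0|)\big)$, and $\dot w=O(|u|)$. Hence on a neighbourhood of $(w_0,0)$ we have $\dot V\leq-K_1V$ and $|\dot w|\leq K_2\sqrt V$, with positive constants $K_1,K_2$. A solution starting close enough to $(w_0,0)$ cannot leave this neighbourhood. \hfill$\square$

\smallskip
\noindent{\bf Claim 2:} {\it There are horizontal geodesics in $\cO\cap\Sigma$ with $c=\qi$ whose initial data $(w,u)$ are arbitrarily close to $(w_0,0)$.}

\noindent{\it Proof.} The vectors $w_0$ and $\tau w_0$ are independent over $\Hn$, since otherwise $m(w_0)=0$. The vector $U_0=-\tau w_0\qi$ satisfies $h(w_0,U_0)=0$, $q(w_0,U_0)=-1$ and $h(U_0,U_0)=\qi$. Let $x\in\cO$ tend to $w_0$, and put $\kappa=\sqrt{q(x)}$, so that $\kappa\to0$. By independence we can choose $U\to U_0$ with $h(x,U)=0$ and $q(x,U)=-1$. Set
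\[
v=x/\kappa\in\Sigma,\qquad X=x/\kappa^2+U.
\]
Then $X\in D_v$, $h(X,X)=h(U,U)\to\qi$ and $\sigma^2=-q(X)=\kappa^{-2}-q(U)$. Hence $\sigma\to\infty$, and both $v/\sigma$ and $X/\sigma^2$ tend to $w_0$. Finally, we achieve $h(X,X)=\qi$ by passing to $(vp,rXp)$, with $p\in\Sp(1)$ and $r\in\R$ tending to $1$. \hfill$\square$

\smallskip
Take a geodesic from Claim 2 to which Claim 1 applies. The pair $(v,v')=(w/\eps,(w+Y)/\eps^2)$ is bounded on bounded $s$-intervals, so the geodesic exists for all $s\geq0$. The corresponding $t$-interval has length $\int_0^\infty\eps\,\dd s<\infty$, whereas $|m(v)|=|1+b|/\eps^2\to\infty$.
\end{proof}

\begin{lem}\label{dichotomy}
Suppose that $\tau$ has rank at least two and that $\tau^2$ is not a real multiple of the identity. Let $\cO$ be a component of $\{x\in\cN:q(x)>0\}$. Then either $\cO$ has a boundary point in $\cN$ with $m\neq0$, or $\tau\in\cK$ and $\Sigma$ is connected and simply connected.
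\end{lem}

\begin{proof}
Choose a basis with $h(e_a,e_b)=\delta_{ab}\qi$ and write $x=x'+x''\qj$ with $x',x''\in\C^N$. Then $x$ is null if and only if $|x'|=|x''|$ and $x'\perp x''$. So $\cN$ is the product of a half-line and the Stiefel manifold $V_2(\C^N)$. It is connected and simply connected.

The closed semialgebraic set $S=\{x\in\cN:\tau x\in x\Hn\}$ has dimension at most $4N-6$. To see this, note that each eigenvector is a multiple of one with complex eigenvalue. A non-real eigenvalue has a complex eigenspace of complex dimension at most $N$, and contributes a set of dimension at most $2N+2\leq4N-6$. A non-zero real eigenvalue has a totally null eigenspace, of real dimension at most $2N$. The kernel has real dimension at most $4N-8$. Thus $S$ has codimension at least three in $\cN$.

Suppose first that $\cO$ has no boundary point in $\cN\setminus S$. As $\cN\setminus S$ is connected and dense, it is contained in $\cO$, and $\tau\in\cK$. The set $\{q>0\}\cong\R_+\times\Sigma$ is then the complement in $\cN$ of a closed semialgebraic subset of $S$. So it is connected and simply connected.

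Suppose now that $\cO$ has a boundary point in $\cN\setminus S$. By Lemma \ref{localmin}(1), near this point the boundary is a smooth connected hypersurface $\mathcal H\subset\cN\setminus S$, given by $q=0$. For $x\in\mathcal H$,
\[
T_x\mathcal H=\{y:h(x,y)\in\R,\ h(\tau x,y)\in\Im\Hn\}.
\]
Assume that $m$ vanishes on $\mathcal H$. Then $h(\tau^2x,\cdot)$ is real valued on $T_x\mathcal H$. It therefore vanishes on the quaternionic subspace $\{x,\tau x\}^\perp$, so that
\[
h(\tau^2x,y)=\alpha\,h(x,y)+\beta\,h(\tau x,y)\qquad\text{for some }\alpha,\beta\in\Hn.
\]
Since $x$ and $\tau x$ are independent, $\alpha\R+\beta\Im\Hn\subset\R$. Hence $\beta=0$ and $\alpha$ is real, that is, $\tau^2x=\alpha x$. As $\tau^2$ has finitely many real eigenvalues, $\alpha$ is constant on $\mathcal H$. So $\tau^2=\alpha$ on $T_x\mathcal H$, which spans $W$ over $\Hn$. This contradicts our hypothesis.
\end{proof}

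\subsection{Classification of complete qs-H manifolds}
By Theorem \ref{CSthm}, every qs-H manifold is real analytic, with analytic connection. We use two results from \cite[Chapter VI, Theorem 6.1 and Corollary 6.2]{KN}, concerning manifolds $M'$ and $M$ with analytic linear connections, where $M'$ is connected and simply connected and $M$ is complete. First, every affine map from a connected open subset of $M'$ to $M$ extends to an affine map on $M'$. Second, if both manifolds are connected, simply connected and complete, then every affine isomorphism between connected open subsets extends to a global affine isomorphism.

\begin{prop}\label{closedorbit}
Let $M$ be a complete qs-H manifold of type $\tau$ which is not locally symmetric. Then $\tau\in\cK$. Moreover, suppose that $\tau$ restricts to $[\la,\la']$ on a non-degenerate invariant subspace of dimension two, with $\la+\la'>0$. Then $\exp\big(2\pi\tau/(\la+\la')\big)=\pm1$.
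\end{prop}

\begin{proof}
Define an analytic connection on $\Sigma$ as follows. The fundamental vector fields of $\R\times\Sp(1)$ are parallel, and $D$ carries the connection pulled back from the leaf spaces. Then the projections to leaf spaces are affine maps.

Let $\Sigma_0$ be a component of $\Sigma$ containing a vector which represents a point of $M$. The resulting local affine map to $M$ extends to an affine map $F$ on the universal cover of $\Sigma_0$. Since $\dd F$ commutes with parallel transport, at every point it annihilates the fundamental vector fields and maps $D$ isomorphically onto the tangent space of $M$, preserving $Q$ and $\om$. So $F$ is locally a projection to a leaf space followed by an isomorphism onto an open subset of $M$. In particular, it preserves $|m|$ and maps horizontal geodesics to geodesics.

As $M$ is complete, $|m|$ is thus bounded along every horizontal geodesic in $\Sigma_0$ defined on a bounded interval. By Corollary \ref{symm} and Lemmas \ref{blowup} and \ref{dichotomy}, we have $\tau\in\cK$, and $\Sigma$ is connected and simply connected. Hence $F$ is defined on $\Sigma$ and is invariant under $\R\times\Sp(1)$.

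Let $e,e'$ be the basis in which $\tau=[\la,\la']$, and put
\[
v=\frac{e+e'\qj}{\sqrt{\la+\la'}}\in\Sigma,\qquad t=\frac{2\pi}{\la+\la'},\qquad p=e^{-\qi\la t}.
\]
Then $\exp(t\tau)v=vp$. The map $x\mapsto\exp(t\tau)xp^{-1}$ fixes $v$ and preserves $F$ and $D$. Since $\dd F$ is injective on $D_v$, we obtain $\exp(t\tau)X=Xp$ for all $X\in D_v$. The left-hand side is $\Hn$-linear in $X$, so $p=\pm1$. Thus $\exp(t\tau)=p$ on $D_v$, on $v$ and on $\tau v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM1}]
If $M$ is locally symmetric, then the local geodesic symmetries extend to $M$. They preserve $Q$ and $\om$ at their centres, and hence everywhere. So $M$ is a qs-H symmetric space.

Assume that $M$ is not locally symmetric, and let $\tau=\tau_s+\tau_n\in\cK$ be its type. By Proposition \ref{cone} and Corollary \ref{symm}, we have $\tau_s=[\la_1,\dots,\la_N]\neq0$. We order the entries increasingly, so that $\la_2\geq|\la_1|$ and $\sigma:=\la_{N-1}+\la_N>0$.

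\smallskip
\noindent{\bf Case A ($\tau_n=0$).} By Proposition \ref{closedorbit} and \eqref{period}, each sum $\la_a+\la_b$ with $a\neq b$ equals $0$ or $\sigma$. If $\la_2>0$, then $\la_2=\dots=\la_N=\sigma/2$ and $\la_1=\pm\sigma/2$, so $\tau^2$ is scalar. If $\la_2=0$, then $\la_1=0$ and only one entry is non-zero. Both alternatives are excluded by Corollary \ref{symm}.

\smallskip
\noindent{\bf Case B ($\tau_n\neq0$).} Now $\exp(t\tau)\neq\pm1$ for all $t\neq0$. So there is no two-dimensional subspace as in Proposition \ref{closedorbit}. Let $I=\im\tau_n$ and $k=\dim_\Hn I$. Since $\tau_n^2=0$, we have $I\subset I^\perp=\ker\tau_n$. Choose a $\tau_s$-invariant complement $W''$ of $I$ in $I^\perp$. It is non-degenerate, and $\tau=\tau_s$ on it. Its orthogonal complement $W'$ is $\tau$-invariant of dimension $2k$, and $W'\cap I^\perp=I$.

Suppose that $\tau_s(I)\neq0$. The form $q_{\tau_s}$ vanishes on $I$, but $I$ is not contained in its kernel, so it is indefinite. Hence $\la_1<0<\la_2$ and $q_{\tau_s}$ has signature $(N-1,1)$. It follows that $k=1$, and that $I^\perp$ is also the orthogonal complement of $I$ for $q_{\tau_s}$. Then $q_{\tau_s}$ is positive definite on $W''$, which has dimension $n\geq2$. This produces a forbidden two-dimensional subspace.

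Therefore $\tau_s(I)=0$, and $\tau_s(W')\subset W'\cap I^\perp=I$. As $\tau_s$ is semisimple, it vanishes on $W'$. So some $\la_a$ is zero, and all of them are non-negative. Since $\tau_s\neq0$ on $W''$, the absence of forbidden subspaces gives $\dim_\Hn W''=1$. Thus $n=2k-1$, and after rescaling, $\tau=[1]$ on $W''$.

Choose a totally null complement of $I$ in $W'$. The form $q_{\tau_n}$ is positive definite on it, so it has an orthonormal basis $f_1,\dots,f_k$. The basis $f_a,\tau f_a$ of $W'$ brings $(h,\tau)$ to the form of Example \ref{exa}. Hence an open subset of $M$ is isomorphic to an open subset of $\cE_n$. By Proposition \ref{Eprop} both manifolds are complete and simply connected, so this isomorphism extends to a global affine one. The extension preserves $Q$ and $\om$, since they are parallel.
\end{proof}

\begin{corol}
A complete qs-H manifold which is not locally symmetric has finite fundamental group.
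\end{corol}

\begin{proof}
By Lemma \ref{unique}, every automorphism of $\cE_n$ is induced by a map \eqref{centralizer}. Let $K\subset\cE_n$ be the compact set of classes of the vectors $(0,x,0)$ with $|x|=1$. Choose $x$ such that $gx$ is an eigenvector of the Hermitian matrix $B$. Then \eqref{centralizer} maps the class of $(0,x,0)$ into $K$. So every automorphism moves $K$ to a set which meets $K$, and a group acting properly discontinuously must be finite.
\end{proof}

\section{Compact quaternionic skew-Hermitian manifolds}\label{sec_compact}

Throughout this section $M$ is a compact qs-H manifold of type $\tau$ which is not locally symmetric. We will derive a contradiction.

\subsection{Infinitesimal automorphisms and their periods}
Let $\xi\in\fr g$ be fixed by $\Ad(\Zg)$. Then $\xi$ commutes with $\tau$, and $q_\xi$ defines a function on $M$. We denote its minimum by $r_-$ and its maximum by $r_+$.

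\begin{lem}\label{test}
\begin{itemize}
\item[(1)] $r_-$ is the largest $r$ with $\xi-r\tau\in\cK$, and $r_+$ is the smallest $r$ with $r\tau-\xi\in\cK$.
\item[(2)] For any real sequence $(t_\nu)$, the elements $\exp t_\nu(\xi-r_-\tau)$ tend to the identity in $\Gg/\{\pm1\}$ if and only if the elements $\exp t_\nu(\xi-r_+\tau)$ do.
\end{itemize}
\end{lem}

\begin{proof}
Let $v$ represent a minimum point $o_-$, and put $\eta=\xi-r_-\tau$. Then $q_\eta(v)=0$, and $q_\eta\geq0$ near $v$ in $\Sigma$, hence near $v$ in $\cN$. By Lemma \ref{localmin}, $\eta\in\cK$ and $\eta v=vp$ with $p\in\Im\Hn$. Conversely, $\xi-r\tau\in\cK$ implies $q_\xi\geq r$ on $M$. The same reasoning applies at a maximum point $o_+$, and (1) follows.

The equivariant section $v\mapsto\Pi(\xi v)$ defines a vector field on $M$, whose flow $\varphi_t$ exists for all $t$. In a leaf space this flow is induced by $\exp(t\xi)$, or equally by $x\mapsto\exp(t\eta)xe^{-tp}$. So $\varphi_t$ consists of automorphisms, it fixes $o_-$, and its differential there is $X\mapsto\exp(t\eta)Xe^{-tp}$. This differential tends to the identity along $(t_\nu)$ if and only if $(\exp(t_\nu\eta)|_{D_v},e^{t_\nu p})$ tends to $(1,1)$ modulo a common sign. Since $\eta v=vp$ and $\eta\tau v=\tau vp$, this means that $\exp(t_\nu\eta)$ tends to the identity in $\Gg/\{\pm1\}$. The analogous statement holds at $o_+$.

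Join $o_-$ to $o_+$ by a broken geodesic. It is determined by finitely many vectors in $T_{o_-}M$, and its image under $\varphi_t$ is determined by their images under $\dd\varphi_t$. Let $\mathcal P_t$ be the parallel transport along this image. Then
\[
(\dd\varphi_t)_{o_+}=\mathcal P_t\circ(\dd\varphi_t)_{o_-}\circ\mathcal P_0^{-1}.
\]
If $(\dd\varphi_{t_\nu})_{o_-}$ tends to the identity, then $\mathcal P_{t_\nu}\to\mathcal P_0$, and so $(\dd\varphi_{t_\nu})_{o_+}$ tends to the identity. Exchanging $o_-$ and $o_+$ completes the proof.
\end{proof}

\begin{lem}\label{semisimple}
The type $\tau$ belongs to $\cK$ and is semisimple.
\end{lem}

\begin{proof}
Suppose first that $\tau^3\notin\R\tau$, and take $\xi=\tau^3$. By Lemma \ref{test}(1) and Proposition \ref{cone}(1) we have $r_-<r_+$. Adding $\xi-r_-\tau$ and $r_+\tau-\xi$ gives $\tau\in\cK$.

Suppose next that $\tau^3\in\R\tau$, and let $v$ represent a maximum point of $|m|^2$. By Theorem \ref{THM3} and \eqref{dm}, at this point $m\neq0$ and $C=0$. By \eqref{deriv}, the Hessian of $|m|^2$ there is
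\[
4\langle m,h(\nabla_XC,X)\rangle=4\langle m,h(A^2X-X\delta,X)\rangle-4|m|^2q(X).
\]
This is non-positive. Replace $X$ by $Xp$ and average over $p\in\Sp(1)$. The first term drops out, so $q\geq0$ on $D_v$. By \eqref{tau} we have $\tau^3v=v\delta m+\tau v(\delta+m^2)$, and hence $\delta=0$. Then $\tau^2v=\tau v\,m$, and
\[
q(v\alpha+\tau v\beta+X)=|\alpha+m\beta|^2+q(X)\geq0,\qquad \alpha,\beta\in\Hn,\quad X\in D_v.
\]
So again $\tau\in\cK$.

By Proposition \ref{cone} and Corollary \ref{symm}, $\tau_s\neq0$. Assume that $\tau_n\neq0$, and take $\xi=\tau_n$. The element $\xi-r\tau$ has Jordan components $-r\tau_s$ and $(1-r)\tau_n$. So Proposition \ref{cone} and Lemma \ref{test}(1) give $r_-=0$ and $r_+=1$, that is, $\xi-r_-\tau=\tau_n$ and $\xi-r_+\tau=-\tau_s$. The group $\exp(\R\tau_s)$ is relatively compact, so $\exp(-t_\nu\tau_s)\to1$ for some sequence $t_\nu\to\infty$. But $\exp(t_\nu\tau_n)=1+t_\nu\tau_n$ is unbounded. This contradicts Lemma \ref{test}(2).
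\end{proof}

\begin{prop}\label{survivors}
After rescaling, $\tau$ has one of the following forms, where $l<N$:
\begin{itemize}
\item[(a)] $\tau=[0,\dots,0,1,\dots,1]$, with $l\geq2$ zeros;
\item[(b)] $\tau=[-1,1,\dots,1,L,\dots,L]$, with $L>1$ and with $l\geq3$ entries of modulus one.
\end{itemize}
\end{prop}

\begin{proof}
Write $\tau=[\la_1,\dots,\la_N]$ with increasing entries. Let $L=\la_N$, and let $l$ be the number of entries smaller than $L$. Since $\tau\in\cK$ and $\tau^2$ is not scalar, we have $l\geq1$ and $|\la_a|<L$ for $a\leq l$.

Let $\xi=[\xi_1,\dots,\xi_N]$ be diagonal in the same basis and fixed by $\Ad(\Zg)$. By Lemma \ref{test}(1) and Proposition \ref{cone}(2), $r_-$ and $r_+$ are the minimum and the maximum of the numbers
\[
\frac{\xi_a+\xi_b}{\la_a+\la_b},\qquad a\neq b,\quad\la_a+\la_b>0 .
\]
Lemma \ref{test}(2), applied to constant sequences, shows that $\xi-r_-\tau$ and $\xi-r_+\tau$ have the same periods modulo $\pm1$. We compute these periods by \eqref{period}.

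If $l=1$, take $\xi=[1,0,\dots,0]$. It is fixed by $\Ad(\Zg)$, because $\Zg$ preserves $e_1\Hn$ and acts on it through the abelian group $\SO^*(2)$. Here $r_-=0$ and $r_+=1/(L+\la_1)$, so
\[
\xi-r_+\tau=\frac{L}{L+\la_1}[1,-1,\dots,-1].
\]
The least periods are $2\pi$ and $\pi(L+\la_1)/L<2\pi$, a contradiction.

So $l\geq2$. From now on let $\xi=[0,\dots,0,1,\dots,1]$, with $l$ zeros, which is a polynomial in $\tau$. Suppose that $\la_1+\la_l>0$. Then $r_-=0$, so $2\pi$ is a period, and the sum of any two entries of $r_+\tau-\xi$ must be an integer. If $\la_1>0$ and $N-l\geq2$, then $r_+=1/L$, and the first and last entries have sum $\la_1/L$. Otherwise $r_+=1/(L+\la_1)$, and the first and $l$-th entries have sum $(\la_1+\la_l)/(L+\la_1)$. In each case the sum lies strictly between $0$ and $1$, a contradiction.

Therefore $-\la_1=\la_2=\dots=\la_l=:\la\geq0$. If $\la=0$ we obtain (a). If $\la>0$ and $l=2$, then $r_\pm=1/(L\mp\la)$, and all entries of $\xi-r_\pm\tau$ have modulus $\la/(L\mp\la)$. The least periods $\pi(L\mp\la)/\la$ are different, which is impossible. This leaves (b).
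\end{proof}

\subsection{The two remaining families}
Divergences and integrals are taken with respect to the parallel volume form $\om^{2n}$. Thus $\dv E=\tr\nabla E$ for every vector field $E$.

\begin{proof}[Proof of Theorem \ref{THM2}]
It remains to exclude the two cases of Proposition \ref{survivors}. In both, let $P$ be the orthogonal projection onto the span of $e_1,\dots,e_l$. It is a polynomial in $\tau^2$. We write $w=Pv$ and $z=v-w$.

\smallskip
\noindent{\bf Case (a).} Here $\tau^2v=-z$ and $m=-h(z,z)=h(w,w)$. Hence $|m|\leq q(z)=1$. By \eqref{proj},
\[
C=\Pi(w)=w-v|m|^2-\tau v\,m,\qquad h(C,C)=h(w,C)=m(1-|m|^2).
\]
So $\nabla_XC=\Pi(PX)-X|m|^2-AXm$. The last term is traceless, being an $\Hn$-linear map followed by right multiplication with an imaginary quaternion. Put $f=|m|^2$. By \eqref{trace} and \eqref{dm},
\[
\dv C=4l-4(n+1)f,\qquad \dd f(C)=4f(1-f).
\]
For $\eps>0$ it follows that
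\[
\dv\big((f+\eps)^{-3/2}C\big)\geq(f+\eps)^{-3/2}\big(4l-6-4(n+1)f\big)\geq(f+\eps)^{-3/2}-K.
\]
Here $K$ is independent of $\eps$, since $4l-6\geq2$. Integrating over $M$ and letting $\eps\to0$, we conclude that $|m|^{-3}$ is integrable.

Now consider a minimum point of $f$. If $m\neq0$ there, then $C=0$ by \eqref{dm}. This gives $|m|=1$, so $|m|$ is constant, contrary to Theorem \ref{THM3}. Hence some point of $M$ is represented by $v=z+w$ with $h(z,z)=h(w,w)=0$. We may assume that $w\neq0$. Indeed, since $l\geq2$, we can otherwise replace $w$ by a small non-zero null vector in $\ker\tau$, and the new vector still represents a point of $M$. At this point $m=0$ and $C=w\neq0$. By \eqref{deriv}, $\nabla m$ maps onto the fibre of $Q$. So $m$ is a section of a rank three bundle with a transverse zero, and $|m|^{-3}$ is not integrable. This is a contradiction.

\smallskip
\noindent{\bf Case (b).} Here $\tau^2w=-w$. Put
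\[
T=q(w),\qquad \gamma=h(w,w),\qquad \phi=T^2-|\gamma|^2,\qquad E=wT-\tau w\,\gamma-v\phi .
\]
We have $h(v,E)=q(v,E)=0$, and $E$ is equivariant. Thus $T$ and $\phi$ are smooth functions on $M$, $\gamma$ is a section of $Q$, and $E$ is a vector field.

\smallskip
\noindent{\bf Claim:} {\it $\dd\phi(E)=4\phi(T-\phi)$ and $\dv E=4(l-1)T-4(n+1)\phi$.}

\noindent{\it Proof.} We have $\dd T(X)=2\Re q(w,X)$ and $\nabla_X\gamma=2\Im h(w,X)$. Since $q(w,E)=\phi(1-T)$ and $h(w,E)=-\gamma\phi$, the first formula follows. Next,
\[
\nabla_XE=\Pi(PX)T-\Pi(\tau PX)\gamma+\Pi(w)\,\dd T(X)-\Pi(\tau w)\,\nabla_X\gamma-X\phi .
\]
By \eqref{trace}, the first term has trace $T\big(4l-8T+4\Re(m\gamma)\big)$. The second is traceless, and the last has trace $-4n\phi$. The third and fourth terms have traces $2\Re q(w,\Pi w)$ and $-6\Re h(w,\Pi\tau w)$. From \eqref{proj} we get
\[
\Pi w=w-v(T-m\gamma)-\tau v\,\gamma,\qquad \Pi\tau w=\tau w+v(\gamma+mT)-\tau v\,T,
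\]
and therefore
\[
\Re q(w,\Pi w)=\Re h(w,\Pi\tau w)=T-T^2-|\gamma|^2+T\Re(m\gamma).
\]
Adding the five traces gives the second formula. \hfill$\square$

\smallskip
Consider the Lipschitz function $\psi=T-|\gamma|$ and the open set $M_+=\{\psi>0\}$. This set is a union of components of $\{\phi>0\}$. By the Claim, the sign of $\phi$ is constant along the integral curves of $E$, so the flow of $E$ preserves $M_+$. Hence the divergence of any smooth multiple of $E$, defined near the closure of $M_+$, has integral zero over $M_+$. On $M_+$ the Claim gives
\[
\dv\frac{E}{\phi+\eps}=\frac{4(l-1)T-4(n+1)\phi}{\phi+\eps}-\frac{4\phi(T-\phi)}{(\phi+\eps)^2}\geq\frac{4(l-2)T}{\phi+\eps}-4(n+1).
\]
We integrate and let $\eps\to0$. Since $l\geq3$ and $T/\phi\geq1/(2\psi)$ on $M_+$, we obtain
\begin{equation}\label{finite}
\int_{M_+}\frac1\psi<\infty .
\end{equation}

However, $\psi$ takes both signs. To see this, note that $T=q_\xi$ for $\xi=\tau P=[-1,1,\dots,1,0,\dots,0]$. As $\xi\notin\cK$, Lemma \ref{test}(1) gives $r_-<0$, so $\psi<0$ somewhere. The same lemma gives $r_+=1$, since $l\geq3$. At a point where $T=1$ we have $q(z)=0$. Hence $z=0$, $\gamma=h(v,v)=0$ and $\psi=1$.

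Choose an embedded tube $[0,1]\times B$ in $M$, where $B$ is a closed ball of dimension $4n-1$, with $\psi>0$ on $\{0\}\times B$ and $\psi<0$ on $\{1\}\times B$. On each segment of the tube let $t_0$ be the first zero of $\psi$. Then $0<\psi\leq K(t_0-t)$ for $t<t_0$, where $K$ is a Lipschitz constant. By Fubini's theorem the integral in \eqref{finite} is infinite. This contradiction completes the proof.
\end{proof}

\begin{rem}
Theorem \ref{THM2} fails for orbifolds. Let $\tau=[\la_1,\dots,\la_N]$, where the $\la_a$ are positive integers, not all equal. Then $\Sigma/(\R\times\Sp(1))$ is a compact connected qs-H orbifold, one of the standard orbifold models of \cite{CS}. At the point determined by $e_a+e_b\qj$ we have $|m|=|\la_a-\la_b|$. So $|m|$ is not constant, and the orbifold is not locally symmetric.
\end{rem}

\begin{thebibliography}{CCG}

\bibitem[Br]{Br} R.~L.~Bryant, \emph{Bochner--K\"ahler metrics}, J. Amer. Math. Soc. \textbf{14} (2001), 623--715.

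\bibitem[CS]{CS} M.~Cahen and L.~J.~Schwachh\"ofer, \emph{Special symplectic connections}, J. Differential Geom. \textbf{83} (2009), 229--271; arXiv:math/0402221.

\bibitem[\v{C}S]{CapS} A.~\v{C}ap and T.~Sala\v{c}, \emph{Parabolic conformally symplectic structures II; parabolic contactification}, arXiv:1605.01897.

\bibitem[CMS]{CMS} Q.-S.~Chi, S.~A.~Merkulov and L.~J.~Schwachh\"ofer, \emph{On the incompleteness of Berger's list of holonomy representations}, arXiv:dg-ga/9508014.

\bibitem[CCG]{CCG} I.~Chrysikos, V.~Cort\'es and J.~Gregorovi\v{c}, \emph{Curvature of quaternionic skew-Hermitian manifolds and bundle constructions}, arXiv:2404.05463.

\bibitem[CG]{CG} I.~Chrysikos and J.~Gregorovi\v{c}, \emph{Classification of quaternionic skew-Hermitian symmetric spaces}, arXiv:2601.13036.

\bibitem[CGW]{CGW} I.~Chrysikos, J.~Gregorovi\v{c} and H.~Winther, \emph{Differential geometry of $\SO^*(2n)$-type structures}, arXiv:2109.15253.

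\bibitem[HN\O]{HNO} J.~Hilgert, K.-H.~Neeb and B.~\O rsted, \emph{The geometry of nilpotent coadjoint orbits of convex type in Hermitian Lie algebras}, J. Lie Theory \textbf{4} (1994), 185--235.

\bibitem[KN]{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of Differential Geometry, Vol.~I}, Interscience, New York, 1963.

\bibitem[MS]{MS} S.~Merkulov and L.~Schwachh\"ofer, \emph{Classification of irreducible holonomies of torsion-free affine connections}, Ann. of Math. (2) \textbf{150} (1999), 77--149.

\bibitem[V]{V} \`E.~B.~Vinberg, \emph{Invariant convex cones and orderings in Lie groups}, Funct. Anal. Appl. \textbf{14} (1980), 1--10.

\end{thebibliography}

\end{document}
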